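\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\GG}{G_{\ominus}}
\newcommand{\GT}{G_{\bigtriangledown}}
\newcommand{\GS}{G_{\Box}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dg}{^\circ}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{Larger Strong Matchings with Diametral Disks and Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane. A strong matching of $P$ with a shape $S$ is a family of pairwise disjoint homothets of $S$, each containing exactly two points of $P$. We prove that $P$ has a strong matching with diametral disks of size at least $\lceil\frac{n-1}{8}\rceil$, and that one can be found in polynomial time. Biniaz, Maheshwari, and Smid proved the bound $\lceil\frac{n-1}{17}\rceil$ and conjectured that their greedy algorithm reaches $\lceil\frac{n-1}{8}\rceil$. We show that it does not: it always reaches $\lceil\frac{n-1}{9}\rceil$, and this is tight. For axis-aligned squares and $n\ge4$ points with distinct coordinates, we raise the lower bound from $\lceil\frac{n-1}{4}\rceil$ to $\lceil\frac{n+1}{3}\rceil$. We also construct point sets whose strong matchings have size at most $\lceil\frac{n-1}{5}\rceil$ for diametral disks, and at most $\lceil\frac{n-1}{4}\rceil$ for downward equilateral triangles.
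\end{abstract}

\section{Introduction}
\label{intro}

Let $P$ be a set of $n$ points in the plane, and let $S$ be a compact convex shape. Join two points of $P$ whenever some homothet of $S$ has both on its boundary and contains no other point of $P$. This gives a graph $G_S(P)$, and the homothet is said to \emph{represent} the edge. We consider axis-aligned squares, which give the graph $\GS(P)$, and downward equilateral triangles, which give $\GT(P)$. We also consider \emph{diametral disks}. Here the only shape allowed for a pair $p,q$ is the closed disk $D(p,q)$ with diameter $pq$, and the resulting graph $\GG(P)$ is the Gabriel graph.

A matching in one of these graphs is \emph{strong} if its edges can be represented by pairwise disjoint closed shapes. Ordinary matchings are also called \emph{weak}. We ask how large a strong matching is guaranteed to exist.

\subsection{Previous Work}
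\label{previous-work}

Tight bounds are known for weak matchings of points in general position. They are $\lfloor n/2\rfloor$ for arbitrary disks~\cite{Dillencourt} and for squares~\cite{AbregoSquares}, $\lceil (n-1)/3\rceil$ for downward triangles~\cite{Babu}, and $\lceil (n-1)/4\rceil$ for diametral disks~\cite{BMSGabriel}.

Strong matchings were introduced by \'Abrego et al.~\cite{AbregoCircles,AbregoSquares}. They proved the lower bounds $\lceil (n-1)/8\rceil$ for arbitrary disks and $\lceil n/5\rceil$ for squares, and the upper bounds $36n/73$ and $5n/11$, respectively. Their lower bound for disks starts from a perfect matching that minimizes the sum of squared lengths, and applies the four color theorem to the intersection graph of its diametral disks. These disks may contain further points of $P$. They must then be shrunk, after which they need not be diametral, so the argument gives no bound for $\GG(P)$. Bereg et al.~\cite{Bereg} showed that deciding whether a perfect strong matching with squares exists is NP-hard.

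Biniaz, Maheshwari, and Smid~\cite{BMS} analyzed a greedy algorithm on the minimum spanning tree. They obtained $\lceil (n-1)/17\rceil$ for diametral disks and $\lceil (n-1)/9\rceil$ for downward triangles. By a recursive subdivision they obtained $\lceil (n-1)/4\rceil$ for squares, and also for triangles that may point up or down. They conjectured that the greedy algorithm achieves $\lceil (n-1)/8\rceil$ for diametral disks; see also~\cite[Chapter~4]{Thesis}. Sol\'e Pi~\cite{Sole} proved linear bounds for general convex bodies. We know of no later improvement of the constants in~\cite{BMS}.

\subsection{Our results}
\label{our-results}

Section~\ref{preliminaries} collects notation and two lemmas on diametral disks. In Section~\ref{disk-section} we prove that $\GG(P)$ always has a strong matching of size $\lceil (n-1)/8\rceil$, with no assumption of general position. We borrow the plan of \'Abrego et al.~\cite{AbregoCircles}: squared lengths, planarity, and four colors. The new step is to replace their perfect matching by a minimum-weight subgraph of the Gabriel graph with prescribed degree parities. Its disks are empty from the start, and we show that their intersection graph is still planar.

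In Section~\ref{greedy-section} we determine the worst case of the greedy algorithm of~\cite{BMS} for diametral disks. It is $\lceil (n-1)/9\rceil$. Thus the conjectured bound is true, but the algorithm for which it was conjectured does not achieve it. In Section~\ref{square-section} we prove the bound $\lceil (n+1)/3\rceil$ for squares. Section~\ref{upper-section} gives the upper bounds, and Section~\ref{conclusion} lists what remains open. Table~\ref{table1} compares the old and new bounds.

\begin{table}[htb]
\centering
\caption{Bounds on the guaranteed size of a strong matching.}
\label{table1}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c||c|c|}
\hline
$S$ & previous lower & new lower & previous upper & new upper\\ \hline\hline
$\ominus$ & $\lceil\frac{n-1}{17}\rceil$ \cite{BMS} & $\lceil\frac{n-1}{8}\rceil$, Theorem~\ref{disk-thr} & $\lceil\frac{n-1}{4}\rceil$ \cite{BMSGabriel} & $\lceil\frac{n-1}{5}\rceil$, Theorem~\ref{upper-disk-thr}\\
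$\Box$ & $\lceil\frac{n-1}{4}\rceil$ \cite{BMS} & $\lceil\frac{n+1}{3}\rceil$, Theorem~\ref{square-thr} & $\frac{5n}{11}$ \cite{AbregoSquares} & --\\
$\bigtriangledown$ & $\lceil\frac{n-1}{9}\rceil$ \cite{BMS} & -- & $\lceil\frac{n-1}{3}\rceil$ \cite{Babu} & $\lceil\frac{n-1}{4}\rceil$, Theorem~\ref{upper-tri-thr}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{preliminaries}

We write $|pq|$ for the Euclidean distance between $p$ and $q$, and $|p|$ for the distance from $p$ to the origin $o$. For an edge $e=pq$ we put $D(e)=D(p,q)$. The \emph{weight} of $e$ is $|pq|^2$, and the weight of a set of edges is the sum of their weights. Our lower bounds for diametral disks hold for all point sets. Our examples are in general position in the sense of~\cite{BMS}: no four points lie on the boundary of a diametral disk or, for triangles, no two points lie on a line parallel to a side.

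\begin{lemma}
\label{path-lemma}
Any two points $p,q\in P$ are joined in $\GG(P)$ by a path of weight at most $|pq|^2$.
\end{lemma}
\begin{proof}
We use induction on $|pq|$. If $p=q$, take the empty path, and if $pq$ is an edge of $\GG(P)$, take that edge. Otherwise $D(p,q)$ contains a third point $r\in P$, and $|pr|^2+|rq|^2\le |pq|^2$. The paths for the shorter pairs $p,r$ and $r,q$ form a walk that contains the required path.
\end{proof}

\begin{lemma}
\label{cross-lemma}
If $D(a,b)$ and $D(c,d)$ intersect, then one of the distances $|ac|$, $|ad|$, $|bc|$, $|bd|$ is at most $\max\{|ab|,|cd|\}$.
\end{lemma}
\begin{proof}
Assume $|cd|\le|ab|=2$. Write $a,b=\pm s$ and $c,d=\mu w\pm\rho t$, where $s,t,w$ are unit vectors, $0\le\rho\le1$, and $0\le\mu\le1+\rho$. We need signs for which $|\mu w\pm s\pm\rho t|\le2$. For fixed signs this norm is convex in $(\mu,\rho)$, and $(\mu,\rho)$ lies in the trapezoid with vertices $(0,0)$, $(1,0)$, $(0,1)$, $(2,1)$. At the first three vertices every choice of signs works. So it suffices to treat $(2,1)$.

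The vectors $s+t$ and $s-t$ are orthogonal. Hence they equal $2\lambda_1e_1$ and $2\lambda_2e_2$, where $e_1,e_2$ is an orthonormal basis, $\lambda_i\ge0$, and $\lambda_1^2+\lambda_2^2=1$. For some $i$ we have $|w\cdot e_i|\ge\lambda_i$. With the appropriate sign, $|2w\pm2\lambda_ie_i|^2\le 4-8\lambda_i^2+4\lambda_i^2\le4$.
\end{proof}

We use the following standard property of a Euclidean minimum spanning tree $T$. If it failed, exchanging one edge would shorten $T$.

\begin{observation}
\label{mst-obs}
Every edge on the path in $T$ between $p$ and $q$ has length at most $|pq|$.
\end{observation}

For $Z\subseteq P$, a \emph{$Z$-join} is a set of edges in which the vertices of odd degree are exactly the points of $Z$. A connected graph has a $Z$-join whenever $|Z|$ is even, and one of minimum weight can be computed in polynomial time~\cite{EdmondsJohnson}. We also use the four color theorem: every planar graph has a proper vertex coloring with four colors, and one can be computed in polynomial time~\cite{RSST}.

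\section{Strong Matching in $\GG(P)$}
\label{disk-section}

In this section we show that Algorithm~\ref{join-alg} finds a strong matching of size at least $\lceil\frac{n-1}{8}\rceil$. The join in line~2 exists because $\GG(P)$ is connected, by Lemma~\ref{path-lemma}.

\begin{algorithm}
\caption{Join-matching$(P)$}
\label{join-alg}
\begin{algorithmic}[1]
\State $Z\gets P$ if $n$ is even; otherwise $Z\gets P$ minus one vertex of its convex hull
\State $F\gets$ a minimum-weight $Z$-join in $\GG(P)$
\State $H\gets$ the graph on $F$ in which $e\ne f$ are adjacent if $D(e)\cap D(f)\neq\emptyset$
\State color $H$ properly with four colors
\State \Return a largest color class
\end{algorithmic}
\end{algorithm}

Deleting a cycle from $F$ would preserve all parities and lower the weight, so $F$ is a forest. Every point of $Z$ is incident to an edge of $F$, so $|F|\ge\lfloor n/2\rfloor$. It remains to justify line~4.

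\begin{lemma}
\label{planar-lemma}
The graph $H$ is planar.
\end{lemma}

We first show that two disks of $F$ overlap at an angle of at most $90\dg$.

\begin{lemma}
\label{exchange-lemma}
Let $e$ and $e'$ be distinct edges of $F$, with endpoints $m\pm s$ and $m'\pm s'$. Then
\[
|mm'|^2\ \ge\ |s|^2+|s'|^2+2\,|s\cdot s'|.
\]
Moreover, if $e$ and $e'$ share an endpoint, then the angle between them is at least $90\dg$.
\end{lemma}
\begin{proof}
Put $a=m+s$, $b=m-s$, $c=m'+s'$, and $d=m'-s'$. Lemma~\ref{path-lemma} gives a path from $a$ to $c$ and a path from $b$ to $d$. The symmetric difference of $F\setminus\{e,e'\}$ and these two paths is again a $Z$-join in $\GG(P)$. Since $F$ has minimum weight,
\begin{equation}
\label{exchange-eq}
|ab|^2+|cd|^2\le|ac|^2+|bd|^2 .
\end{equation}
The right side equals $2|mm'|^2+2|s-s'|^2$, so $|mm'|^2\ge|s|^2+|s'|^2+2\,s\cdot s'$. Interchanging $c$ and $d$ changes the sign of the last term. The second statement is~(\ref{exchange-eq}) with $a=c$.
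\end{proof}

\begin{proof}[Proof of Lemma~\ref{planar-lemma}]
Place each vertex of $H$ at the center of its disk, and draw the edges of $H$ as line segments. By Lemma~\ref{exchange-lemma}, no disk contains the center of another. Each segment is covered by the two disks at its ends, so it passes through no third center. Hence it suffices to rule out proper crossings.

Let $e_1,\dots,e_4\in F$ have disks $D_i$ with centers $m_i$ and radii $r_i$. Suppose that $D_1$ meets $D_3$, that $D_2$ meets $D_4$, and that $m_1m_3$ crosses $m_2m_4$ at a point $z$. Number the centers counterclockwise around $z$, with indices modulo~$4$. Put $w_i=m_i-z$ and $d_i=|w_i|>0$. For $i\in\{1,3\}$ and $j\in\{2,4\}$, Lemma~\ref{exchange-lemma} gives $|w_i-w_j|^2\ge r_i^2+r_j^2$, that is,
\begin{equation}
\label{power-eq}
(d_i^2-r_i^2)+(d_j^2-r_j^2)\ \ge\ 2\,w_i\cdot w_j .
\end{equation}
Divide by $d_id_j$ and add the four inequalities. The right sides cancel, because $w_1/d_1=-w_3/d_3$. Writing $\lambda_i=(d_i^2-r_i^2)/d_i$, we get
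\begin{equation}
\label{sum-eq}
(\lambda_1+\lambda_3)\Big(\frac1{d_2}+\frac1{d_4}\Big)+(\lambda_2+\lambda_4)\Big(\frac1{d_1}+\frac1{d_3}\Big)\ \ge\ 0 .
\end{equation}
Now $\lambda_i=2(d_i-r_i)-(d_i-r_i)^2/d_i$. Since $D_1$ meets $D_3$, we have $d_1+d_3\le r_1+r_3$. Therefore $\lambda_1+\lambda_3\le0$, with equality only if $d_1=r_1$ and $d_3=r_3$. The same holds for the indices $2$ and $4$.

Consequently equality holds in~(\ref{sum-eq}), and hence in each of the inequalities~(\ref{power-eq}), and $d_i=r_i$ for all $i$. So $z$ lies on the boundary of all four disks, and $w_i$ is perpendicular to $w_{i+1}$. Since $|m_im_{i+1}|^2=r_i^2+r_{i+1}^2$, Lemma~\ref{exchange-lemma} also shows that $e_i$ is perpendicular to $e_{i+1}$. We distinguish two cases.

\begin{itemize}
\item $z\in P$. The disk $D_i$ contains no point of $P$ other than the endpoints of $e_i$. So $e_1,\dots,e_4$ all have $z$ as an endpoint, and they form four right angles there. By Lemma~\ref{exchange-lemma} no further edge of $F$ is incident to $z$, so $z$ has degree four. But $z$ is interior to the convex hull of $P$, so $z\in Z$ and its degree is odd.

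\item $z\notin P$. Each $e_i$ subtends a right angle at $z$. Write $e_i=p_iq_i$, where a counterclockwise quarter turn about $z$ takes the ray $zp_i$ to the ray $zq_i$. This quarter turn, followed by scaling about $z$ by $r_{i+1}/r_i$, maps $D_i$ to $D_{i+1}$. It maps $e_i$ to the diameter of $D_{i+1}$ perpendicular to $e_i$, which is $e_{i+1}$, and it maps $p_i$ to $p_{i+1}$. Thus $q_i$ and $p_{i+1}$ lie on a common ray from $z$. If they were distinct, the one nearer to $z$ would be interior to $D_i$ or $D_{i+1}$. Hence $q_i=p_{i+1}$ for all $i$, and the forest $F$ contains a cycle.
\end{itemize}
Both cases are contradictory.
\end{proof}

A color class of $H$ consists of edges of $\GG(P)$ with pairwise disjoint disks. The largest one has at least $\lceil\lfloor n/2\rfloor/4\rceil=\lceil (n-1)/8\rceil$ edges. This proves our main result.

\begin{theorem}
\label{disk-thr}
For every set $P$ of $n$ points in the plane, Algorithm~\ref{join-alg} computes in polynomial time a strong matching of size at least $\lceil\frac{n-1}{8}\rceil$ in $\GG(P)$.
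\end{theorem}

\section{The Greedy Algorithm in $\GG(P)$}
\label{greedy-section}

In this section we analyze Algorithm~1 of~\cite{BMS}, which we call \textsc{Greedy}. It starts with the edges of a Euclidean minimum spanning tree $T$ of $P$; these are edges of $\GG(P)$. It repeatedly selects a shortest remaining edge $e$ and discards every remaining edge whose disk meets $D(e)$. The \emph{influence set} $\Inf(e)$ consists of the edges of $T$ that are at least as long as $e$ and whose disks meet $D(e)$, including $e$ itself. A step that selects $e$ discards only edges of $\Inf(e)$. Hence \textsc{Greedy} returns at least $(n-1)/\max_e|\Inf(e)|$ edges~\cite[Theorem~1]{BMS}. It was shown in~\cite{BMS} that $|\Inf(e)|\le17$.

\begin{lemma}
\label{inf-lemma}
Every edge $e$ of $T$ satisfies $|\Inf(e)|\le9$.
\end{lemma}

We prove this in Section~\ref{inf-proof}, and we show in Section~\ref{tight-section} that the resulting guarantee is tight.

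\subsection{Bounding the influence set}
\label{inf-proof}

Let $e=uv$ with $u=(-\frac12,0)$ and $v=(\frac12,0)$. Suppose that $\Inf(e)$ contains nine further edges $f_i=x_iy_i$, $1\le i\le9$, where $x_i$ is the endpoint farther from $e$ in the tree $T$. Put $\ell_i=|x_iy_i|\ge1$ and $R_i=|x_i|$. We will show that the nine rays $ox_i$ do not fit around $o$. The \emph{inclination} of a ray from $o$ is its angle with the $x$-axis, a number in $[0\dg,90\dg]$. Let $\sigma_i$ be the inclination of $ox_i$.

\begin{lemma}
\label{facts-lemma}
The following statements hold for all $i$.
\begin{enumerate}
\item[(a)] $R_i^2-R_i\cos\sigma_i\ge\frac34$. In particular, $R_i\ge\frac{\sqrt3}{2}$.
\item[(b)] $R_i\le\ell_i+\frac12$ and $R_i^2+|y_i|^2\le\ell_i^2+\ell_i+\frac12$.
\item[(c)] $|x_ix_j|\ge\max\{\ell_i,\ell_j\}$ for all $j\neq i$.
\item[(d)] If $oy_i$ has inclination $\psi$, then $|y_i|^2+|y_i|\cos\psi\ge\frac34$. In particular, $|y_i|\ge\frac12$.
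\item[(e)] If $|y_i|<\frac{\sqrt3}{2}$, then $|y_ix_j|\ge\ell_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
All paths below are in $T$, and we use Observation~\ref{mst-obs} throughout.

(a) The paths from $x_i$ to $u$ and to $v$ contain $f_i$, so $x_i$ is at distance at least $1$ from both.

(b) Since $D(f_i)$ meets $D(e)$, we have $|x_i+y_i|\le\ell_i+1$. Now apply the triangle inequality and the parallelogram law.

(c) The path from $x_i$ to $x_j$ contains both $f_i$ and $f_j$, unless one of them, say $f_j$, lies between $e$ and the other. In that case the path contains $f_i$. By Lemma~\ref{cross-lemma}, some endpoint of $e$ is within distance $\ell_i$ of some endpoint of $f_i$. The path between these endpoints contains $f_j$, so $\ell_j\le\ell_i\le|x_ix_j|$.

(d) The path from $y_i$ to one of $u,v$ contains $e$, so $\max\{|y_iu|,|y_iv|\}\ge1$.

(e) If the path from $y_i$ to $x_j$ avoids $f_j$, then the paths from $y_i$ to $u$ and to $v$ contain $f_j$. This gives $|y_i|\ge\sqrt3/2$, as in (a).
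\end{proof}

Define $g(\rho)=(\rho^2+\frac54)/(3\rho)$. This function is convex, has its minimum at $\sqrt5/2$, and satisfies $g(\rho)=g(5/(4\rho))$.

\begin{lemma}
\label{g-lemma}
Let $z$ and $x$ be points with $\frac12\le|z|\le\min\{\frac32,|x|\}$ and $|zx|\ge\max\{1,|x|-\frac12\}$. Then $\cos\angle zox\le g(|z|)$.
\end{lemma}
\begin{proof}
Put $\rho=|z|$ and $R=|x|$. For $\rho\le R\le\frac32$, the law of cosines gives the bound $(\rho^2+R^2-1)/(2\rho R)$, which increases with $R$. For $R\ge\frac32$ it gives $(\rho^2+R-\frac14)/(2\rho R)$, which does not increase with $R$. At $R=\frac32$ both bounds equal $g(\rho)$.
\end{proof}

Put $\kappa=\sqrt7/2$. We call $x_i$ \emph{low} if $R_i\le\kappa\ell_i$.

\begin{lemma}
\label{angle-lemma}
For $i\ne j$, the angle $\theta=\angle x_iox_j$ is at least
\begin{enumerate}
\item[(a)] $38.94\dg$ in all cases;
\item[(b)] $39.66\dg$ if one of the two points is low;
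\item[(c)] $40.89\dg$ if one of the two points is low and its ray has inclination at most $81\dg$;
\item[(d)] $43.8\dg$ if both points are low.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $R_i\le R_j$. Let $c=\kappa$ if $x_i$ is low, and $c=\frac32$ otherwise. In both cases $R_i\le c\ell_i$. We claim that
\begin{equation}
\label{theta-eq}
\cos\theta\le g(\min\{R_i,c\}).
\end{equation}
Indeed, $|x_ix_j|\ge\max\{\ell_i,R_j-\frac12\}$ by Lemma~\ref{facts-lemma}. If $R_i\le c$, apply Lemma~\ref{g-lemma} directly. If $R_i>c$, apply it after scaling the plane by $c/R_i$, a factor between $1/\ell_i$ and $1$.

We have $g(\frac32)=\frac79<\cos38.94\dg$ and $g(\frac{\sqrt3}2)=\frac{4}{3\sqrt3}<\cos39.66\dg$, and $g(\kappa)=\frac2{\sqrt7}<\cos40.89\dg$. By convexity, (\ref{theta-eq}) yields (a), and it yields (b) when $x_i$ is the low point. If $\sigma_i\le81\dg$, then $R_i>0.945>5/(4\kappa)$ by Lemma~\ref{facts-lemma}(a). This yields (c) when $x_i$ is the point in question.

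It remains to show that $\theta\ge43.8\dg$ whenever $x_j$ is low. We have $\cos\theta\le(R_i^2+R_j^2-\ell_j^2)/(2R_iR_j)$. As a function of $R_i\in[\frac{\sqrt3}2,R_j]$, this bound is convex or increasing, so it is largest at an endpoint. At $R_i=R_j$ it is at most $\frac57$. At $R_i=\frac{\sqrt3}2$ there are two cases.
\begin{itemize}
\item If $R_j\le2$, then $\ell_j^2\ge\frac47R_j^2$ bounds it by $(\frac34+\frac37R_j^2)/(\sqrt3R_j)\le\frac57$.
\item If $R_j\ge2$, then $\ell_j\ge R_j-\frac12$ bounds it by $(R_j+\frac12)/(\sqrt3R_j)\le\frac5{4\sqrt3}$.
\end{itemize}
Finally, $\frac57<\frac5{4\sqrt3}<\cos43.8\dg$.
\end{proof}

The nine rays cut the plane into nine closed sectors, which we call \emph{gaps}. The angle of each gap lies between $38.94\dg$ and $360\dg-8\cdot38.94\dg=48.48\dg$.

\begin{lemma}
\label{steep-lemma}
Suppose that $\sigma_i\ge58\dg$ and that $x_i$ is not low. Then one of the two gaps bounded by $ox_i$ contains a ray of inclination at most $0.425\gamma$, where $\gamma$ is the angle of that gap.
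\end{lemma}
\begin{proof}
Put $r=|y_i|$, and let $\psi$ be the inclination of $oy_i$. If $r\ge\frac{\sqrt3}2$, then Lemma~\ref{facts-lemma}(b) gives $R_i^2\le\ell_i^2+\ell_i-\frac14\le\frac74\ell_i^2$, and $x_i$ is low. Hence $\frac12\le r<\frac{\sqrt3}{2}$. By Lemmas~\ref{facts-lemma}(e) and~\ref{g-lemma}, the ray $oy_i$ makes an angle of at least $\eta=\arccos g(r)$ with each of the nine rays. So it lies in a gap $\Gamma$ of angle $\gamma\ge2\eta$, and $\Gamma$ contains all rays within $\eta$ of $oy_i$. In particular $\eta\le24.24\dg$. Since $g(0.581)<\cos24.24\dg$, we get $r<0.581$.

By Lemma~\ref{facts-lemma}(d) and the definition of $\eta$,
\[
1-\cos\psi\le\frac{(r-\frac12)(r+\frac32)}{r}
\qquad\text{and}\qquad
1-\cos\eta=\frac{(r-\frac12)(\frac52-r)}{3r}.
\]
As $3(r+\frac32)/(\frac52-r)<1.81^2$, it follows that $\sin(\psi/2)\le1.81\sin(\eta/2)$. The ratio $\sin(0.925\eta)/\sin(\eta/2)$ decreases on $(0\dg,24.24\dg]$ and exceeds $1.81$ at the right end. Therefore $\psi\le1.85\eta$. So $\Gamma$ contains a ray of inclination at most $\max\{0,\psi-\eta\}\le0.85\eta\le0.425\gamma$.

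It remains to show that $ox_i$ bounds $\Gamma$. Let $\varphi=\angle x_ioy_i$ and $t=R_i/r$. Since $x_i$ is not low, we have $\ell_i^2<\frac47R_i^2$ and $t>\kappa/0.581$. The law of cosines gives
\[
\cos\varphi>\frac{3t}{14}+\frac1{2t}>0.7075,
\]
so $\varphi<45\dg$. If $ox_i$ did not bound $\Gamma$, another of the nine rays would lie between $ox_i$ and $oy_i$, and $\varphi\ge38.94\dg+\eta$. Then $\eta<6.06\dg$ and $\psi<11.3\dg$. This gives $\sigma_i\le\psi+\varphi<58\dg$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inf-lemma}]
One of the two closed half-planes bounded by the $y$-axis contains at least five of the rays. It cannot contain six, since $5\cdot38.94\dg>180\dg$. After a reflection and a renumbering, the polar angles $\alpha_i$ of the rays satisfy
\[
-90\dg<\alpha_1<\dots<\alpha_4<90\dg\le\alpha_5<\dots<\alpha_9\le270\dg .
\]
Reflecting in the $x$-axis if necessary, we may also assume $\alpha_3\ge-\alpha_2$. The bounds on the gaps then give
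\begin{gather*}
\alpha_3\ge19.47\dg,\qquad \alpha_4\ge58.41\dg,\qquad \alpha_5\le114.24\dg,\qquad \alpha_6\le153.18\dg,\\
\alpha_8\ge206.82\dg,\qquad \alpha_9\ge245.76\dg,\qquad \alpha_1\le-41.52\dg .
\end{gather*}
Thus $\sigma_4,\sigma_5,\sigma_9\ge58\dg$. In the four gaps bounded by $ox_5$ or $ox_9$, every ray has inclination at least $26.82\dg$, which exceeds $0.425\cdot48.48\dg$. By Lemma~\ref{steep-lemma}, $x_5$ and $x_9$ are low. Hence these four gaps are at least $39.66\dg$ each.

If $x_4$ were not low, Lemma~\ref{steep-lemma} would give $\alpha_4-\alpha_3\ge19.47\dg/0.425>45.8\dg$. The nine gaps would then add up to more than
\[
45.8\dg+4\cdot39.66\dg+4\cdot38.94\dg=360.2\dg .
\]
So $x_4$ is low as well, and $\alpha_5-\alpha_4\ge43.8\dg$. It follows that $\sigma_4\le114.24\dg-43.8\dg<81\dg$. It also follows that
\[
\sigma_5+\sigma_9=\alpha_9-\alpha_5\le360\dg-43.8\dg-4\cdot38.94\dg<162\dg,
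\]
so one of $\sigma_5,\sigma_9$ is below $81\dg$.

By Lemma~\ref{angle-lemma}, the gap between $ox_3$ and $ox_4$ is at least $40.89\dg$. The gaps between $ox_5$ and $ox_6$, between $ox_8$ and $ox_9$, and between $ox_9$ and $ox_1$ are at least $39.66\dg$, and one of them is at least $40.89\dg$. The nine gaps therefore add up to at least
\[
43.8\dg+2\cdot40.89\dg+2\cdot39.66\dg+4\cdot38.94\dg=360.66\dg,
\]
which is impossible.
\end{proof}

\subsection{A tight example}
\label{tight-section}

\begin{lemma}
\label{tight-lemma}
For every $k\ge0$ there is a set $P_k$ of $9k+3$ points in general position, with distinct distances, on which \textsc{Greedy} selects exactly $k+1$ edges.
\end{lemma}
\begin{proof}
We use induction on $k$ and maintain one more property. Some closed half-plane has a point $u\in P_k$ on its boundary, contains no other point of $P_k$, and meets none of the selected disks. For $k=0$, take $P_0=\{(0,0),(1,0),(3,0)\}$ and $u=(3,0)$.

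Given $P_k$, apply a similarity so that $u=o$, the half-plane is $\{x\ge0\}$, and the diameter of $P_k$ is very small. Let $v=(1,0)$. Let $n_1,\dots,n_8$ be the unit vectors with polar angles
\[
90\dg,\ 150\dg,\ 210\dg,\ 270\dg,\ 270\dg,\ 330\dg,\ 30\dg,\ 90\dg .
\]
For $j\le4$, let $y_j$ be a point of $P_k$ that is extreme in direction $n_j$. For $j\ge5$, let $y_j=v$. Put $z_j=y_j+n_j$, with indices modulo~$8$. Every point of $P_k\cup\{v\}$ other than $y_j$ is at distance more than $1$ from $z_j$. Non-consecutive points $z_i,z_j$ are also more than $1$ apart.

For consecutive points, put $\Delta=y_j-y_{j+1}$ and $N=n_j-n_{j+1}$. Then $\Delta\cdot N\ge0$. Moreover $|N|=1$, except for $j\in\{4,8\}$, where $N=0$ and $|\Delta|\ge1$. Hence $|z_jz_{j+1}|=|\Delta+N|\ge1$. Equality for all $j$ would force $y_1=\dots=y_4=u$. This is impossible, because a point with negative $x$-coordinate has a positive inner product with $n_2$ or $n_3$.

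If one of $|z_{j-1}z_j|$ and $|z_jz_{j+1}|$ exceeds $1$, then a small rotation of $z_j$ about $y_j$ makes both exceed $1$. Going around the cycle in this way, we make all eight distances exceed $1$. Next, move each $z_j$ very slightly away from $y_j$. Let $P_{k+1}=P_k\cup\{v,z_1,\dots,z_8\}$. Its minimum spanning tree consists, in order of length, of the tree of $P_k$, the edge $uv$, and the eight edges $y_jz_j$.

\textsc{Greedy} first treats the edges of $P_k$ as before. The disk $D(u,v)$ lies in $\{x\ge0\}$, so $uv$ survives and is selected next. This discards all remaining edges. Indeed, for $j\ge5$ the edge $y_jz_j$ is incident to $v$. For $j\le4$ its disk is very close to $D(o,n_j)$, whose interior meets that of $D(u,v)$ because $n_j\ne(-1,0)$. So exactly $k+2$ edges are selected.

The half-plane $\{w: w\cdot n_7\ge z_7\cdot n_7\}$ has the additional property for $P_{k+1}$. All these conclusions survive a small perturbation of the nine new points, which gives general position and distinct distances.
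\end{proof}

Since $k+1=\lceil(9k+2)/9\rceil$, Lemmas~\ref{inf-lemma} and~\ref{tight-lemma} give the following theorem.

\begin{theorem}
\label{greedy-thr}
On every set $P$ of $n$ points, \textsc{Greedy} returns a strong matching of size at least $\lceil\frac{n-1}{9}\rceil$ in $\GG(P)$. For every $n\equiv3\pmod 9$, there is a set in general position on which it returns exactly this many edges.
\end{theorem}

\paragraph{Remark}
On the $66$ points of $P_7$, \textsc{Greedy} selects $8$ edges, whereas $\lceil65/8\rceil=9$. This answers the open problem of~\cite{BMS} in the negative. Conjecture~1 of~\cite{BMS} fails already on $P_1$. It asserts that $\max_e|\Inf(e)|$ is at most the largest degree of a minimal edge. Here an edge is minimal if no adjacent edge is shorter, and its degree counts the edge itself and the adjacent edges. In $P_1$ we have $|\Inf(uv)|=9$, while the only minimal edge is the shortest one, and its degree is at most $6$.

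\section{Strong Matching in $\GS(P)$}
\label{square-section}

In this section all squares are axis-aligned, and we assume that no two points of $P$ share an $x$-coordinate or a $y$-coordinate. A square containing exactly two points of $P$ can be shrunk until both are on its boundary. So it suffices to find pairwise disjoint squares that contain exactly two points each.

\begin{theorem}
\label{square-thr}
Let $P$ be a set of $n\ge4$ points, no two on a horizontal or vertical line. Then $\GS(P)$ has a strong matching of size at least $\lceil\frac{n+1}{3}\rceil$.
\end{theorem}

We prove a statement about staircase regions by induction. For a point $c=(c_x,c_y)$, let $C(c)=[c_x,\infty)\times[c_y,\infty)$. We call $c$ \emph{generic} if $c_x-c_y\ne p_x-q_y$ for all $p,q\in P$. A \emph{staircase with $k$ corners} is a set $C(c_1)\cup\dots\cup C(c_k)$, where the points $c_i=(x_i,y_i)$ are generic, $x_1<\dots<x_k$, and $y_1>\dots>y_k$.

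\begin{lemma}
\label{stair-lemma}
Let $R$ be a staircase with $k$ corners that contains $N$ points of $P$. Then $R$ contains at least $(N-k)/3$ pairwise disjoint squares, each with exactly two points of $P$.
\end{lemma}
\begin{proof}
We use induction on $N+k$; the case $k=0$ is trivial. If some $C(c_i)$ contains at most one point of $P$, we delete the corner $c_i$. This does not decrease $N-k$, and induction applies. So assume that each $C(c_i)$ contains at least two points.

Let $S_i=[x_i,X_i]\times[y_i,Y_i]$ be the smallest square with bottom-left corner $c_i$ that contains two points of $P$. Since $c_i$ is generic, a square growing from $c_i$ meets the points one at a time. So $S_i$ contains exactly two points, and the half-open square $S_i'=[x_i,X_i)\times[y_i,Y_i)$ contains exactly one.

We now choose one of these squares. Put $x_{k+1}=y_0=\infty$. Let $b$ be the smallest index with $X_b<x_{b+1}$, and let $a\le b$ be the largest index with $Y_a<y_{a-1}$. Thus
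\begin{equation}
\label{reach-eq}
X_i\ge x_{i+1}\quad(a\le i<b)\qquad\text{and}\qquad Y_i\ge y_{i-1}\quad(a<i\le b).
\end{equation}
Choose $j\in\{a,\dots,b\}$ with $X_j+Y_j$ minimum. Since $X_i-Y_i=x_i-y_i$ increases strictly with $i$,
\begin{equation}
\label{min-eq}
Y_i>Y_j\quad(a\le i<j)\qquad\text{and}\qquad X_i>X_j\quad(j<i\le b).
\end{equation}
Let $Q=(-\infty,X_j]\times(-\infty,Y_j]$. The corners in $Q$ form an interval $c_{a'},\dots,c_{b'}$ that includes $c_j$. Since $Y_j\le Y_a<y_{a-1}$ and $X_j\le X_b<x_{b+1}$, we have $a\le a'$ and $b'\le b$. Let $h=b'-a'+1$.

\medskip
\noindent\textbf{Claim:} \emph{$Q\cap R$ contains at most $h+1$ points of $P$.}
\smallskip

Let $z\in(Q\cap R)\setminus S_j$. Then $z_x<x_j$ or $z_y<y_j$. Suppose that $z_x<x_j$, and take $i<j$ with $x_i\le z_x<x_{i+1}$. Since $z\in R$, we have $z_y\ge y_i$. Hence $c_i\in Q$, that is, $i\ge a'$. By~(\ref{reach-eq}) and~(\ref{min-eq}), $z_x<x_{i+1}\le X_i$ and $z_y\le Y_j<Y_i$. So $z\in S_i'$. If $z_y<y_j$, the symmetric argument gives $z\in S'_i$ for some $i$ with $j<i\le b'$. Thus $Q\cap R$ is covered by $S_j$ and $h-1$ of the half-open squares, which proves the claim.
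\medskip

For $\varepsilon>0$, let $R'$ be obtained from $R$ by removing the open quadrant $\{x<X_j+\varepsilon,\ y<Y_j+\varepsilon\}$. For small $\varepsilon$, this removes only those points of $P$ that lie in $Q\cap R$. It replaces the $h$ corners in $Q$ by the two corners $(x_{a'},Y_j+\varepsilon)$ and $(X_j+\varepsilon,y_{b'})$, which are generic for all but finitely many $\varepsilon$. So we can make $R'$ a staircase with $k'=k-h+2$ corners and $N'$ points, where $N-h-1\le N'\le N-2$.

Then $N'+k'<N+k$ and $N'-k'\ge N-k-3$. By induction, $R'$ contains at least $(N-k)/3-1$ suitable squares. The square $S_j$ lies in $R$ and is disjoint from $R'$, so we may add it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square-thr}]
Choose a vertical line $x=c_x$ with exactly two points strictly to its left and none on it. Cover these two points by a square in $\{x<c_x\}$. Choose a horizontal line $y=c_y$ with exactly two of the remaining points strictly below it and none on it. Cover these two by a square in $\{x>c_x,\ y<c_y\}$. We may choose $c=(c_x,c_y)$ to be generic. The other $n-4$ points lie in $C(c)$, a staircase with one corner. By Lemma~\ref{stair-lemma}, we get at least $2+\lceil(n-5)/3\rceil=\lceil(n+1)/3\rceil$ squares in total.
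\end{proof}

\paragraph{Remark}
The factor $1/3$ in Lemma~\ref{stair-lemma} is optimal, even for one corner. Given a point set in the quadrant $C(o)$, scale it into $[0,\frac14]^2$ and add the points $w=(1,1)$, $(\frac12,3)$, and $(3,\frac13)$. Every square inside $C(o)$ that contains two points, at least one of them new, contains $w$. So the three new points increase the number of disjoint squares by at most one, and the step can be repeated.

\section{Upper Bounds}
\label{upper-section}

In this section we show that strong matchings with diametral disks and with downward triangles can be smaller than the tight bounds for weak matchings. In both constructions we take a small set whose representing shapes intersect pairwise, and we replace one of its points by a tiny copy of the previous example.

\begin{theorem}
\label{upper-disk-thr}
For every $n\ge1$ there is a set $P$ of $n$ points in general position such that every strong matching in $\GG(P)$ has size at most $\lceil\frac{n-1}{5}\rceil$.
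\end{theorem}
\begin{proof}
Let $c_1,c_2,c_3$ be the vertices of an equilateral triangle with side $1$ and center $o$. Let $n_i$ be the unit vector obtained by turning $c_i/|c_i|$ counterclockwise through $57\dg$. Put $a_i=c_i+Ln_i$ for a large $L$, and let $W$ consist of these six points.

For $j\ne i$, the angle $\angle a_ic_ic_j$ is $93\dg$ or $153\dg$, so $c_i$ is interior to $D(a_i,c_j)$. Since $n_i\cdot n_j=-\frac12$, the point $c_1$ is interior to $D(a_i,a_j)$ when $L$ is large. The remaining pairs are the three sides $c_ic_j$ and the three spokes $c_ia_i$.

We claim that the open disks of these six pairs intersect pairwise. This is clear for two pairs with a common endpoint, as they are not collinear. As $L$ grows, the open disk of $c_ia_i$ increases to the half-plane $H_i=\{z:(z-c_i)\cdot n_i>0\}$. Any two of these half-planes intersect. The midpoint of the side opposite $c_i$ is at distance $\frac{\sqrt3}2\cos57\dg<\frac12$ from $H_i$, so the open disk of that side meets $H_i$. This proves the claim for large $L$.

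These properties are stable under small perturbations. They also persist when some of the points $a_i$ are deleted. This settles $n\in\{4,5,6\}$, and the cases $n\le3$ are trivial.

For $n>6$, take the example $P'$ with $n-5$ points. Replace one point of $W$ by a sufficiently small copy of $P'$, and perturb the other five points to get general position. Every edge of the Gabriel graph that is not inside the copy is close to a side or a spoke, so the disks of any two such edges intersect. A strong matching therefore has at most one such edge. Its other edges form a strong matching in $\GG(P')$, and the bound follows by induction.
\end{proof}

\begin{theorem}
\label{upper-tri-thr}
For every $n\ge1$ there is a set $P$ of $n$ points in general position such that every strong matching in $\GT(P)$ has size at most $\lceil\frac{n-1}{4}\rceil$.
\end{theorem}
\begin{proof}
Describe a point by its signed distances $(\xi_1,\xi_2,\xi_3)$ to three lines through $o$ parallel to the sides of the triangle. Choose the signs so that $\xi_1+\xi_2+\xi_3=0$ and the downward triangles are the sets $\{\xi_i\ge b_i\text{ for all }i\}$. Every downward triangle containing $p$ and $q$ contains $t(p,q)=\{\xi_i\ge\min\{p_i,q_i\}\text{ for all }i\}$. Consider the points
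\[
c=(0,0,0),\quad c'=(2,-1,-1),\quad a_1=(10,-5,-5),\quad a_2=(-5,10,-5),\quad a_3=(-5,-5,10).
\]
The point $c$ is interior to $t(a_2,c')$, to $t(a_3,c')$, and to every $t(a_i,a_j)$. The point $c'$ is interior to $t(a_1,c)$. So the only possible edges are $cc'$, $a_1c'$, $a_2c$, and $a_3c$. Any two of them share $c$ or $c'$, except that $a_1c'$ shares no endpoint with $a_2c$ or $a_3c$. However, $t(a_1,c')\cap t(a_2,c)=\{\xi_1\ge2,\ \xi_2\ge0,\ \xi_3\ge-5\}$ has nonempty interior, and the same holds for $a_3c$ by symmetry.

The cases $n\le3$ are trivial. For $n=4$, take a small perturbation of $\{c,a_1,a_2,a_3\}$, in which every edge is incident to $c$. For $n\ge5$, replace $a_1$ by a sufficiently small copy of the example with $n-4$ points, and perturb the other four points. A strong matching has at most one edge that is not inside the copy, and the bound follows by induction.
\end{proof}

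\section{Conclusion}
\label{conclusion}

We studied how many pairwise disjoint shapes, each containing exactly two of $n$ given points, are guaranteed to exist. We proved the following.
\begin{itemize}
\item For diametral disks, the answer lies between $\lceil\frac{n-1}{8}\rceil$ and $\lceil\frac{n-1}{5}\rceil$.
\item The greedy algorithm of~\cite{BMS} guarantees $\lceil\frac{n-1}{9}\rceil$ diametral disks, and this is tight.
\item For axis-aligned squares and $n\ge4$ points with distinct coordinates, the answer is at least $\lceil\frac{n+1}{3}\rceil$.
\item For downward equilateral triangles, the answer is at most $\lceil\frac{n-1}{4}\rceil$.
\end{itemize}

We have not determined the optimal constant for any of the three shapes, and we have not improved the lower bounds of~\cite{BMS} for triangles. The main open problem is whether Theorems~\ref{upper-disk-thr} and~\ref{upper-tri-thr} are tight. For squares, the remark in Section~\ref{square-section} shows that the factor $1/3$ cannot be improved by an argument that confines the squares to a prescribed quadrant.

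\end{document}
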